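\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{conj}{Conjecture}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\vol}{\operatorname{Vol}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\Def}[1]{\textbf{#1}}

\begin{document}

\title{Anti-Blocking Bodies and the Discrete Meyer Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gardner, Gronchi and Zong asked for a lattice point version of Meyer's
inequality, which bounds the volume of a convex body from below by the volumes
of its coordinate sections. Freyer and Henk proved such an inequality for
origin-symmetric bodies with constant $4^{1-n}$, and conjectured that the best
constant is $3^{(1-n)/n}$. We disprove this conjecture in every dimension
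$n\ge4$. The best constant in fact decays exponentially: up to polynomial
factors it lies between $3^{-n/4}$ and $2^{-n/4}$. We show that it decays
exponentially for $1$-unconditional bodies as well, but at a strictly slower
rate.

The upper estimate for $1$-unconditional bodies uses a lattice form of a
decomposition of differences of anti-blocking bodies.
\end{abstract}

\maketitle

\section{Introduction and results}\label{sec:intro}

A set $K\subseteq\R^n$ is \Def{origin-symmetric} if $K=-K$, and
\Def{$1$-unconditional} if it is invariant under all changes of signs of
coordinates. We write
\[
    K_i \ := \ K\cap e_i^\perp \qquad\text{and}\qquad G(K) \ := \ \#(K\cap\Z^n)
\]
for the \Def{coordinate sections} and the \Def{lattice point enumerator} of
$K$. Meyer~\cite{Meyer} proved that every convex body $K\subset\R^n$ satisfies
\begin{equation}\label{eq:meyer}
    \prod_{i=1}^n \vol_{n-1}(K_i) \ \le \ \frac{n^n}{n!}\,\vol_n(K)^{n-1},
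\end{equation}
with equality for coordinate cross-polytopes. This is the counterpart for
sections of the Loomis--Whitney inequality. The latter remains true, with the
same constant, when volumes are replaced by numbers of lattice points. In this
paper we study what becomes of~\eqref{eq:meyer} under the same replacement.

For an origin-symmetric compact convex set $K\subset\R^n$ define the
\Def{section ratio}
\[
    D(K) \ := \ \frac{G(K_1)\cdots G(K_n)}{G(K)^{n-1}} \, .
\]
Let $D_n$ be its supremum over all origin-symmetric convex bodies in $\R^n$,
and let $U_n$ be its supremum over the $1$-unconditional ones. Adding a small
ball to a compact set does not change its lattice points, so sets with empty
interior may be admitted in both suprema. The number $c_n:=D_n^{-1/n}$ is the
best constant in the \Def{discrete Meyer inequality}
\[
    G(K)^{\frac{n-1}{n}} \ \ge \ c_n\Bigl(\prod_{i=1}^n G(K_i)\Bigr)^{\frac1n}.
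\]

\subsection{Freyer--Henk conjecture}
The problem of finding such an inequality is due to Gardner, Gronchi and
Zong~\cite{GGZ}, who solved it in the plane by showing $D_2=3$. Freyer and
Henk~\cite{FH} obtained the first bound in all dimensions, namely
$c_n\ge4^{1-n}$. In the other direction, the double cones
$\conv([-1,1]^{n-1}\times\{0\},\pm Le_n)$ have section ratio tending to
$3^{n-1}$ as $L\to\infty$. Freyer and Henk proposed that this is the extremal
value.

\begin{conj}[Freyer--Henk~\cite{FH}]\label{conj:FH}
Every origin-symmetric convex body $K\subset\R^n$ satisfies $D(K)\le3^{n-1}$.
Equivalently, $c_n=3^{(1-n)/n}$.
\end{conj}

The conjecture would give $c_n>1/3$ in all dimensions, close to the constant
$(n!/n^n)^{1/n}>1/e$ of the continuous inequality. Our first result is that it
is false.

\begin{thm}\label{thm:counter}
For every $n\ge4$ we have $D_n\ge2\,(4^{n-2}-1)>3^{n-1}$.
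\end{thm}

An explicit counterexample in $\R^4$ is given in Remark~\ref{rem:four}.

\subsection{Exponential decay}
The bounds $4^{1-n}\le c_n\le3^{(1-n)/n}$ leave open whether the discrete Meyer
inequality holds with a universal constant. It does not, and we determine the
order of magnitude of $\log c_n$.

\begin{thm}\label{thm:main}
For $n\ge7$,
\[
    \frac{3^{-n/4}}{204\,n^3} \ \le \ c_n \ \le \ \sqrt n\;2^{-n/4}.
\]
\end{thm}

The upper bound is proved in Section~\ref{sec:counter}. The lower bound, which
improves the base $4$ of Freyer and Henk to $3^{1/4}<1.32$, is proved in
Section~\ref{sec:symmetric}.

\subsection{Unconditional bodies}
The cross-polytope and the double cones above are $1$-unconditional. In this
class every coordinate section is also a projection, and no parallel section
contains more lattice points. One may therefore hope that
Conjecture~\ref{conj:FH} survives here. It turns out that $\log U_n$ is also of
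order $n^2$, with a smaller coefficient than $\log D_n$.

\begin{thm}\label{thm:unc}
As $n\to\infty$,
\[
    3^{\,n^2/16-O(n^{3/2}\sqrt{\log n})} \ \le \ U_n \ \le \
    3^{\,n^2/8+O(n^{3/2}\sqrt{\log n})}.
\]
\end{thm}

Since $3^{1/8}<2^{1/4}$, Theorems~\ref{thm:main} and~\ref{thm:unc} show that in
high dimensions $1$-unconditional bodies are far from extremal for the discrete
inequality, in contrast with~\eqref{eq:meyer}.

We do not determine the exact exponential rate in either theorem, and we do not
decide Conjecture~\ref{conj:FH} for $n=3$.

\subsection{Decompositions}
One of our tools comes from the work of Artstein-Avidan, Sadovsky and
Sanyal~\cite{ASS}. They compute volumes of differences and convex hulls of
anti-blocking bodies by cutting these bodies into cells indexed by coordinate
subspaces. Our origin-symmetric counterexamples use the convex hull of two
cubes, a polytope with exponentially many lattice points, all
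of which except the origin are vertices. Over these vertices we are free to
place flat fibers in different coordinate hyperplanes. Such fibers contribute
heavily to the sections and negligibly to the body. The decomposition of a
difference, in its lattice form, controls how many lattice points a
$1$-unconditional body gains when it is thickened. This is what allows us to
apply the Brunn--Minkowski inequality in Section~\ref{sec:unc}.

\section{Anti-blocking bodies and lattice points}\label{sec:ab}

\subsection{Anti-blocking bodies}
A compact convex set $K\subset\R^n_+$ is \Def{anti-blocking} if $y\in K$ and
$0\le x\le y$, coordinatewise, imply $x\in K$. The anti-blocking bodies are the
positive parts of the $1$-unconditional compact convex sets. In particular, if
$K$ is such a $1$-unconditional set, $y\in K$, and $|x_s|\le|y_s|$ for all $s$,
then $x\in K$. We use this repeatedly. For $E\subseteq[n]:=\{1,\dots,n\}$ put
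\[
    K^E \ := \ \{x\in K : x_j=0 \text{ for all } j\in E\}.
\]
For anti-blocking and for $1$-unconditional convex sets, this section is also
the orthogonal projection of $K$ onto the corresponding coordinate subspace. We
write $K\vee K':=\conv(K\cup K')$.

\subsection{Decompositions}
The following identities are proved in~\cite[Section~2]{ASS}, where the first
is attributed to Chappell, Friedl and Sanyal~\cite{CFS}.

\begin{lem}[\cite{ASS}]\label{lem:ASS}
If $K,T\subset\R^n_+$ are anti-blocking, then
\[
    K-T \ = \ \bigcup_{E\subseteq[n]}\bigl(K^{E}-T^{[n]\setminus E}\bigr)
    \qquad\text{and}\qquad
    K\vee(-T) \ = \ \bigcup_{E\subseteq[n]}K^{E}\vee\bigl(-T^{[n]\setminus E}\bigr).
\]
\end{lem}

We apply the second identity to two cubes. The resulting polytope attains
Minkowski's bound $2^{k+1}-1$ for lattice points in strictly convex
position~\cite{Minkowski}.

\begin{lem}\label{lem:Q}
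Let $Q:=[0,1]^k\vee(-[0,1]^k)$. The lattice points of $Q$ are the vectors in
$\{0,1\}^k$ and their negatives. Each of them, except the origin, is a vertex
of $Q$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:ASS}, a point of $Q$ has the form $z=\lambda p-(1-\lambda)q$,
where $0\le\lambda\le1$ and $p,q\in[0,1]^k$ have disjoint supports. Suppose
that $z\in\Z^k$. A positive coordinate of $z$ forces $\lambda=1$, and a
negative coordinate forces $\lambda=0$. This proves the first claim.

For a nonzero $p\in\{0,1\}^k$, consider the functional
$\sum_{p_s=1}x_s-\frac1{2k}\sum_{p_s=0}x_s$. On $[0,1]^k$ its maximum is at
least $1$ and is attained only at $p$. On $-[0,1]^k$ it is at most $1/2$. Hence
$p$ is a vertex of $Q$, and so is $-p$.
\end{proof}

When $T$ is a cube, the cells of the first identity are prisms over coordinate
sections of $K$. The next lemma is the corresponding count of lattice points
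for $1$-unconditional sets. For $J\subseteq[n]$ let
$C_J:=\sum_{j\in J}[-e_j,e_j]$.

\begin{lem}\label{lem:cube}
If $K\subset\R^n$ is a $1$-unconditional compact convex set, then
\[
    G(K+C_J) \ = \ \sum_{E\subseteq J}2^{|E|}\,G(K^E).
\]
\end{lem}

\begin{proof}
The line through a lattice point $y\in e_j^\perp$ in direction $e_j$ meets $K$
if and only if $y\in K$, and then it meets $K$ in a segment centered at $y$.
Adding $[-e_j,e_j]$ adds exactly two lattice points to this segment. This
proves the claim for $J=\{j\}$. The general case follows by induction on $|J|$,
since $K+[-e_j,e_j]$ is $1$-unconditional and
$(K+[-e_j,e_j])^E=K^E+[-e_j,e_j]$ for $j\notin E$.
\end{proof}

\section{Around the Freyer--Henk conjecture}\label{sec:counter}

\subsection{Bodies with flat fibers}
Write $\R^n=\R^m\times\R^k$ with $m\ge2$ and $k\ge1$. Let
$B:=\conv(\pm e_1,\dots,\pm e_m)\subset\R^m$, with coordinate sections
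$B_1,\dots,B_m$. Given origin-symmetric polytopes $Q_1,\dots,Q_m\subset\R^k$
and $L>0$, define
\[
    K(L) \ := \ (LB_1\times Q_1)\vee\dots\vee(LB_m\times Q_m).
\]
This is an origin-symmetric polytope. Call $z\in\Z^k$ \Def{mixed} if
$z\in\sum_i\lambda_iQ_i$ for some probability vector $\lambda$ with at least
two nonzero entries. The origin is mixed. Let $M$ be the number of mixed
points.

\begin{prop}\label{prop:flat}
We have $LB\times\{0\}\subseteq K(L)$. As $L\to\infty$,
\begin{equation}\label{eq:total}
    G(K(L)) \ \le \ (M+o(1))\,\vol_m(B)\,L^m
\end{equation}
and
\begin{equation}\label{eq:flat}
    \frac{\prod_{i=1}^mG(K(L)_i)}{G(K(L))^{m-1}} \ \ge \
    (1-o(1))\,\frac{m^m}{m!}\cdot\frac{\prod_{i=1}^mG(Q_i)}{M^{m-1}} \, .
\end{equation}
\end{prop}

\begin{proof}
The inclusion holds because $B=B_1\vee\dots\vee B_m$ for $m\ge2$. Next,
\[
    K(L) \ = \ \bigcup_\lambda\Bigl(L\sum_i\lambda_iB_i\Bigr)\times
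    \Bigl(\sum_i\lambda_iQ_i\Bigr),
\]
where $\lambda$ ranges over all probability vectors. Only finitely many
$z\in\Z^k$, independently of $L$, have a nonempty fiber
$\{x:(x,z)\in K(L)\}$. Every fiber lies in $LB$. If $z$ is not mixed, its fiber
lies in $\bigcup_iLB_i$ and has $O(L^{m-1})$ lattice points. This
proves~\eqref{eq:total}.

For $i\le m$, the section $K(L)_i$ contains $LB_i\times Q_i$. It therefore has
at least $(1-o(1))\,G(Q_i)\vol_{m-1}(B_i)L^{m-1}$ lattice points. The powers of
$L$ cancel in~\eqref{eq:flat}. Finally, $\vol_m(B)=2^m/m!$ gives
$\prod_i\vol_{m-1}(B_i)/\vol_m(B)^{m-1}=m^m/m!$.
\end{proof}

We are thus looking for polytopes $Q_i$ with many lattice points and few mixed
points.

\subsection{Origin-symmetric bodies}

\begin{prop}\label{prop:partition}
Let $n=m+k$ with $m\ge2$, and let $a_1,\dots,a_m$ be positive integers with sum
$2^k-1$. Then
\[
    D_n \ \ge \ \frac{m^m}{m!}\prod_{i=1}^m(2a_i+1).
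\]
\end{prop}

\begin{proof}
Partition $\{0,1\}^k\setminus\{0\}$ into sets $Z_i$ of sizes $a_i$, and let
$Q_i:=\conv(Z_i\cup-Z_i)$. These polytopes lie in the polytope $Q$ of
Lemma~\ref{lem:Q}, and $G(Q_i)\ge2a_i+1$.

Suppose that a nonzero lattice point $z$ lies in $\sum_i\lambda_iQ_i$. By
Lemma~\ref{lem:Q} it is a vertex of $Q$. Hence $z\in Z_i\cup-Z_i$ for every $i$
with $\lambda_i>0$. These sets are pairwise disjoint, so $z$ is not mixed.
Thus $M=1$.

Each of the last $k$ coordinate sections of $K(L)$ contains $LB\times\{0\}$.
By~\eqref{eq:total}, it contains a proportion $1-o(1)$ of the lattice points of
$K(L)$. The claim now follows from~\eqref{eq:flat}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Take $m=2$, $k=n-2$, $a_1=2^{k-1}$ and $a_2=2^{k-1}-1$. Then
\[
    D_n \ \ge \ 2(2^k+1)(2^k-1) \ = \ 2(4^k-1).
\]
For $k=2$ this is $30>27$. When $k$ increases by one, $2(4^k-1)$ grows by a
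factor larger than $4$, while $3^{k+1}$ grows by a factor $3$.
\end{proof}

\begin{rem}\label{rem:four}\rm
For $n=4$ and a positive integer $L$, the construction gives the convex hull
$K$ of the points
\[
    (0,\pm L,\pm1,0),\quad(0,\pm L,0,\pm1),\quad(\pm L,0,1,1),\quad(\pm L,0,-1,-1),
\]
with independent signs. Its projection to the last two coordinates is a
hexagon. The fiber over the origin is $LB$, and the fibers over the six
vertices are segments with $2L+1$ lattice points each. Hence
\[
    D(K) \ = \ \frac{(10L+7)(6L+7)(2L^2+6L+3)^2}{(2L^2+14L+7)^3} \, ,
\]
which exceeds $28$ for $L=200$.
\end{rem}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
Take $m=\lfloor n/2\rfloor$ and $k=n-m$, and put $x:=(2^k-1)/m\ge1$. We may
choose all $a_i\ge\lfloor x\rfloor$. Then $2a_i+1\ge x+1\ge2^k/m$, and
Proposition~\ref{prop:partition} gives
\[
    D_n \ \ge \ \frac{2^{km}}{m!} \ \ge \ \frac{2^{(n^2-1)/4}}{(n/2)^{n/2}} \, .
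\]
Taking $n$-th roots yields $c_n\le\sqrt n\,2^{-n/4}$.
\end{proof}

\subsection{Unconditional bodies}
In the $1$-unconditional class we take the $Q_i$ to be coordinate cubes with
small pairwise overlaps.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:unc}]
Let $m=\lfloor n/2\rfloor$, $k=n-m$ and $\tau=\sqrt{k\log n}$. There are sets
$S_1,\dots,S_m\subseteq[k]$ with
\[
    |S_i|\ge k/2-\tau \qquad\text{and}\qquad
    |S_i\cap S_j|\le k/4+\tau\quad(i\ne j).
\]
Indeed, for independent uniformly random subsets, Hoeffding's inequality shows
that each of these fewer than $n^2$ conditions fails with probability at most
$e^{-2\tau^2/k}=n^{-2}$.

Let $Q_i:=C_{S_i}\subset\R^k$. Then $K(L)$ is $1$-unconditional and
$G(Q_i)=3^{|S_i|}$. If $z\in\Z^k\cap\sum_i\lambda_iQ_i$ and $z_s\neq0$, then
$s\in S_i$ for every $i$ with $\lambda_i>0$. A mixed point is therefore
supported in some $S_i\cap S_j$ with $i\ne j$, and $M\le m^2\,3^{k/4+\tau}$.

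The last $k$ coordinates of a lattice point of $K(L)$ belong to $\{-1,0,1\}$.
Setting one of them to zero is an at most three-to-one map into the
corresponding section. So each of the last $k$ sections contains at least a
third of the lattice points. By~\eqref{eq:flat},
\[
    U_n \ \ge \ 3^{-k}\,\frac{3^{m(k/2-\tau)}}{(m^2\,3^{k/4+\tau})^m}
    \ = \ 3^{\,mk/4-2m\tau-k}\,m^{-2m}
    \ = \ 3^{\,n^2/16-O(n^{3/2}\sqrt{\log n})}. \qedhere
\]
\end{proof}

\section{A lower bound on the Meyer constant}\label{sec:symmetric}

In the examples above there are $m$ long directions, and each of them gains a
factor that is exponential in the number $k$ of short directions. We now show
that for any origin-symmetric body the total gain is at most $3^{km}$, up to
lower order terms.

Throughout this section, $n\ge7$ and $K\subset\R^n$ is an origin-symmetric
convex body. Its \Def{successive minima} are
\[
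    \lambda_j \ := \ \min\{\lambda>0:\dim\operatorname{span}(\lambda K\cap\Z^n)\ge j\}.
\]
Choose linearly independent vectors $v_j\in\lambda_jK\cap\Z^n$. Let $m$ be the
number of indices with $\lambda_j\le n^{-2}$, and let $k:=n-m$. We use the
following theorem.

\begin{thm}[Henk~\cite{Henk}]\label{thm:henk}
For every origin-symmetric convex body in $\R^n$,
\[
    G(K) \ \le \ 2^{n-1}\prod_{j=1}^n\left\lfloor\frac2{\lambda_j}+1\right\rfloor.
\]
\end{thm}

The next lemma combines Minkowski's argument with residues modulo
$3$~\cite{Minkowski} in the short directions with the Brunn--Minkowski
inequality~\cite{Schneider} in the long ones.

\begin{lem}\label{lem:dilate}
If $m\ge1$, then $G\bigl((1+\frac1n)K\bigr)\le34\cdot3^k\,G(K)$.
\end{lem}

\begin{proof}
Let $V:=\operatorname{span}(v_1,\dots,v_m)$ and $\Lambda:=V\cap\Z^n$. Fix a
linear map $\pi:\R^n\to\R^k$ with kernel $V$ and $\pi(\Z^n)=\Z^k$. The
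$\Lambda$-translates of $\sum_{j\le m}[-v_j/2,v_j/2]$ cover $V$, and this
parallelepiped lies in $\frac1nK$. Hence $\Lambda$ has a Borel fundamental
domain $\Pi\subseteq V\cap\frac1nK$. Normalize the Lebesgue measure $\vol$ on
$V$ and on its translates by $\vol(\Pi)=1$. For a compact set $A$ put
\[
    A[z]:=A\cap\pi^{-1}(z) \qquad\text{and}\qquad
    \mu(A):=\sum_{z\in\Z^k}\vol(A[z]).
\]
The sets $a+\Pi$, $a\in\Z^n$, partition $\pi^{-1}(\Z^k)$. Therefore
\begin{equation}\label{eq:sandwich}
    G\bigl((1+\tfrac1n)K\bigr)\le\mu\bigl((1+\tfrac2n)K\bigr)
    \qquad\text{and}\qquad
    \mu\bigl((1-\tfrac1n)K\bigr)\le G(K).
\end{equation}

Let $A:=(1+\frac2n)K$ and $\theta:=\frac{n+2}{n-1}\le\frac32$, so that
$\theta^{-1}A=(1-\frac1n)K$. Some residue class $\Gamma$ of $\Z^k$ modulo $3$
contributes at least $3^{-k}\mu(A)$ to the sum defining $\mu(A)$. Choose
$z_0\in\Gamma$ for which $\vol(A[z_0])$ is largest. For $z\in\Gamma$ with
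$A[z]\ne\emptyset$, the point $w:=(z-z_0)/3$ lies in $\Z^k$. By convexity and
symmetry,
\[
    (\theta^{-1}A)[w] \ \supseteq \
    \tfrac13A[z]-\tfrac13A[z_0]+\bigl(\theta^{-1}-\tfrac23\bigr)A[0].
\]
Both $A[z_0]$ and $A[0]$ have volume at least $\vol(A[z])$. For the latter this
follows from $A[0]\supseteq\frac12(A[z]-A[z])$ and the Brunn--Minkowski
inequality. Another application of that inequality gives
\[
    \vol\bigl((\theta^{-1}A)[w]\bigr) \ \ge \ \theta^{-m}\vol(A[z]).
\]
The map $z\mapsto w$ is injective, so
$\mu(\theta^{-1}A)\ge\theta^{-m}3^{-k}\mu(A)$. Since
$\theta^m\le e^{3n/(n-1)}\le e^{7/2}<34$, the claim follows
from~\eqref{eq:sandwich}.
\end{proof}

To finish, we add to a section a transversal lattice segment. A sumset argument
of this kind also underlies the bound in~\cite{FH}.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
We have $2/\lambda_j+1\le3/\lambda_j$ for $j\le m$, and
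$2/\lambda_j+1\le3n^2$ for $j>m$. Theorem~\ref{thm:henk} therefore gives
\begin{equation}\label{eq:henk}
    G(K) \ \le \ (6n^2)^n\prod_{j=1}^m\lambda_j^{-1}.
\end{equation}
The matrix with rows $v_1,\dots,v_m$ has a nonzero minor of order $m$. Hence
there are distinct indices $i_1,\dots,i_m$ with
$\langle v_j,e_{i_j}\rangle\ne0$. For fixed $j\le m$, the points
\[
    a+tv_j,\qquad a\in K_{i_j}\cap\Z^n,\quad t\in\Z,\quad|t|\le\frac1{n\lambda_j},
\]
are distinct lattice points of $(1+\frac1n)K$. There are at least
$1/(n\lambda_j)$ choices of $t$. By Lemma~\ref{lem:dilate},
\[
    \frac{G(K_{i_j})}{G(K)} \ \le \ 34\,n\lambda_j\,3^k.
\]
For the other indices we use $G(K_i)\le G(K)$. Together with~\eqref{eq:henk},
this yields
\[
    D(K) \ = \ G(K)\prod_{i=1}^n\frac{G(K_i)}{G(K)} \ \le \
    (6n^2)^n(34n)^m\,3^{km} \ \le \ (204\,n^3)^n\,3^{n^2/4}. \qedhere
\]
\end{proof}

\section{An upper bound for unconditional bodies}\label{sec:unc}

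For $1$-unconditional bodies we can halve the exponent $km$. Instead of adding
a segment to one section, we average two different sections. This needs two
preparations: an inequality of Pr\'ekopa--Leindler type for the short
coordinates, and a way of passing from lattice points to volumes in the long
ones.

\subsection{A Pr\'ekopa--Leindler inequality with rounding}
Call $f:\Z^k\to[0,\infty)$ \Def{solid} if it has finite support and
$f(x)\ge f(y)$ whenever $|x_s|\le|y_s|$ for all $s$. Discrete
Pr\'ekopa--Leindler inequalities that use both roundings of the midpoint were
proved by Klartag and Lehec~\cite{KL}; see also~\cite{HKS}. We may only round
towards the origin. The proof below adapts the classical argument with level
sets.

\begin{lem}\label{lem:PL}
Let $f,g$ be solid, and let $h:\Z^k\to[0,\infty)$ satisfy
$h(w)\ge\sqrt{f(x)g(y)}$ whenever $2|w_s|\le|x_s|+|y_s|$ for all $s$. Then
\[
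    \sum h \ \ge \ 3^{-k/2}\sqrt{\sum f\,\sum g}\,.
\]
\end{lem}

\begin{proof}
The case $k=0$ is trivial. Let $k=1$. We may assume that $f(0)=g(0)=1$ and, by
symmetry, that $f(1)\ge g(1)$. For $0<t<1$ write
\[
    \{f>t\}=[-p,p]\cap\Z \qquad\text{and}\qquad \{g>t\}=[-q,q]\cap\Z
\]
with integers $p,q\ge0$. Note that $p=0$ implies $q=0$. We claim that
\[
    \#\{h>t\} \ \ge \ 2\Bigl\lfloor\frac{p+q}2\Bigr\rfloor+1 \ \ge \
    \frac{2p+1}6+\frac{2q+1}2 \, .
\]
The first inequality follows from the hypothesis on $h$. The second is clear
for $p=q=0$. For $p\ge1$, the middle term is at least $p+q$, and
$p+q\ge p/3+q+2/3$. Integrating over $t$, we obtain
\[
    \sum h \ \ge \ \frac12\Bigl(\frac13\sum f+\sum g\Bigr) \ \ge \
    \sqrt{\frac13\sum f\sum g}\,.
\]

For $k>1$, sum the three functions over the last coordinate. The marginals of
$f$ and $g$ are solid. By the one-dimensional case, they satisfy the hypothesis
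on $\Z^{k-1}$ together with $\sqrt3$ times the marginal of $h$. The claim
follows by induction.
\end{proof}

\subsection{Thickening}
For the rest of the section, $K\subset\R^n$ is a $1$-unconditional convex body
and $n\ge2$. Put
\[
    \alpha:=\sqrt{\frac{\log n}{n}}\in(0,1),\qquad R:=2n^{1+1/\alpha},\qquad
    J:=\{j:Re_j\in K\}.
\]
Let $m:=|J|$ and $k:=n-m$. Although $K$ is long in every direction of $J$, some
of its fibers may be flat, as in Section~\ref{sec:counter}. The decomposition
in Lemma~\ref{lem:cube} shows that we can thicken all of them at once at a
small cost.

\begin{lem}\label{lem:thick}
We have $G(K+C_J)\le e^2\,3^{\alpha n}\,G(K)$.
\end{lem}

\begin{proof}
Fix $E\subseteq J$. Halve a lattice point of $K^E$ and round each coordinate
towards zero. This gives a lattice point of $\frac12K^E$, and the map is at
most $3^n$-to-one. Since $K$ contains $\pm Re_j$ for $j\in E$, the body
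$\frac12K$ contains the cube $\frac R{2n}C_E$. This cube has at least
$(R/2n)^{|E|}$ lattice points. The sums of a lattice point of $\frac12K^E$ and
a lattice point of the cube are distinct and lie in $K$. Therefore
\[
    \frac{G(K^E)}{G(K)} \ \le \
    \min\Bigl\{1,\;3^n\Bigl(\frac{2n}R\Bigr)^{|E|}\Bigr\} \ \le \
    3^{\alpha n}\Bigl(\frac{2n}R\Bigr)^{\alpha|E|} \ = \ 3^{\alpha n}\,n^{-|E|}.
\]
By Lemma~\ref{lem:cube}, $G(K+C_J)\le3^{\alpha n}(1+2/n)^m\,G(K)$.
\end{proof}

\subsection{Averaging two sections}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:unc}]
Write the points of $\R^n$ as $(x,z)\in\R^J\times\R^k$. On $K$, all
$z$-coordinates are smaller than $R$ in absolute value. Hence at most
\[
    N \ := \ (2R+1)^k \ = \ \exp\bigl(O(n^{3/2}\sqrt{\log n})\bigr)
\]
points $z\in\Z^k$ have a nonempty fiber. Using $G(K_i)\le G(K)$ for
$i\notin J$, we get
\begin{equation}\label{eq:long}
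    D(K) \ \le \ \frac{\prod_{i\in J}G(K_i)}{G(K)^{m-1}} \, .
\end{equation}
If $m\le1$, the right-hand side is at most $N$. So assume that $m\ge2$.

Let $T:=K+\frac12C_J$ and $T[z]:=\{x\in\R^J:(x,z)\in T\}$. The nonempty fibers
are $1$-unconditional and convex. They depend only on the numbers $|z_s|$, and
they shrink when these numbers increase. For $z\in\Z^k$ and $i\in J$ define
\[
    F(z):=\vol_m(T[z]),\qquad
    F_i(z):=\vol_{m-1}(T[z]\cap e_i^\perp),\qquad
    b_i(z):=\vol_1(T[z]\cap\R e_i).
\]
These functions are solid. Placing unit cubes around lattice points gives
\begin{equation}\label{eq:volumes}
    G(K_i)\le\sum F_i \qquad\text{and}\qquad \sum F\le G(K+C_J).
\end{equation}

Fix distinct $i,j\in J$. Let $y,z,w\in\Z^k$ satisfy $2|w_s|\le|y_s|+|z_s|$ for
all $s$, and suppose that the fibers over $y$ and $z$ are nonempty. Then
$T[w]\supseteq\frac12(T[y]+T[z])$. Put $\varepsilon:=1/m$ and
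\begin{align*}
    X &:= (1-\varepsilon)\bigl(T[y]\cap e_i^\perp\bigr)+\varepsilon\bigl(T[z]\cap\R e_i\bigr),\\
    Y &:= (1-\varepsilon)\bigl(T[z]\cap e_j^\perp\bigr)+\varepsilon\bigl(T[y]\cap\R e_j\bigr).
\end{align*}
Regrouping the four summands shows that $X+Y\subseteq T[y]+T[z]$. Both $X$ and
$Y$ are right cylinders, and $\varepsilon(1-\varepsilon)^{m-1}\ge1/(em)$. The
Brunn--Minkowski inequality gives
\[
    F(w) \ \ge \ \sqrt{\vol_m(X)\vol_m(Y)} \ \ge \
    \frac1{em}\sqrt{F_i(y)b_j(y)\cdot F_j(z)b_i(z)}\,.
\]
The resulting lower bound on $F(w)$ is trivially true if one of the two fibers
is empty. Applying Lemma~\ref{lem:PL} to the solid functions $F_ib_j$ and
$F_jb_i$, we obtain
\begin{equation}\label{eq:pair}
    em\,3^{k/2}\sum F \ \ge \ \sqrt{\sum F_ib_j\,\sum F_jb_i}\,.
\end{equation}

The section $T[z]\cap e_i^\perp$ lies in a box with sides $b_j(z)$,
$j\in J\setminus\{i\}$. Thus $F_i\le\prod_{j\ne i}b_j$. Two applications of
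H\"older's inequality give
\[
    \prod_{j\in J\setminus\{i\}}\sum F_ib_j \ \ge \
    \Bigl(\sum F_i^{\,m/(m-1)}\Bigr)^{m-1} \ \ge \ \frac1N\Bigl(\sum F_i\Bigr)^m.
\]
Multiply~\eqref{eq:pair} over all $m(m-1)$ ordered pairs $(i,j)$, insert the
last estimate, and take $m$-th roots. The result is
\[
    \prod_{i\in J}\sum F_i \ \le \ N\Bigl(em\,3^{k/2}\sum F\Bigr)^{m-1}.
\]
Combining this with~\eqref{eq:long}, \eqref{eq:volumes} and
Lemma~\ref{lem:thick}, we conclude that
\[
    D(K) \ \le \ N\bigl(e^3m\,3^{\alpha n+k/2}\bigr)^{m-1} \ \le \
    3^{\,km/2+O(n^{3/2}\sqrt{\log n})}.
\]
Since $km\le n^2/4$, the proof is complete.
\end{proof}

\begin{rem}\rm
Lemma~\ref{lem:PL} is sharp for the indicator functions of two complementary
coordinate cubes. However, many subsets of $[k]$ cannot be pairwise
complementary. On average, two of them differ in at most about half of the
coordinates. This accounts for the factor $2$ between the exponents in
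Theorem~\ref{thm:unc}, and it leads us to ask whether
$U_n=3^{\,n^2/16+o(n^2)}$.
\end{rem}

\end{document}
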